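# Slow-mode bounds and exact memory at dissipative phase transitions in quantum reservoir computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of driven Kerr resonators indicate that quantum reservoirs compute best near dissipative phase transitions, although the mode that closes the Liouvillian gap contributes little. We prove that the weakness of slow modes is general, and we solve both Kerr transitions in the thermodynamic limit. For any Markovian reservoir with independent inputs, at any input amplitude, we bound the capacity that slow modes add within a finite window of delays. For a single gap mode the bound is linear in the gap of the input-averaged channel, while the signed attribution to that mode is at most of the order of the square root of the gap. Both orders are attained. For the Kerr reservoirs we derive the leading-order memory function in closed form. At the first-order transition, coexistence doubles the number of finite-rate modes and raises the total capacity from 3 to 5, in a drive interval of width $O(1/N)$. At the continuous transition there is no doubling, and the finite-window capacity falls to a minimum. The order of the transition thus decides whether the memory enhancement survives this limit.

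*Introduction.—* A quantum reservoir processes a time series with fixed dynamics and a trained linear readout [1], and dissipation supplies the forgetting that this requires [2]. Performance optima have been found near dynamical phase boundaries [3,4], although classical reservoirs show that such optima are not automatic [5]. In an open system, a phase transition closes the Liouvillian gap [6] and creates a very long memory time. Whether this time is useful for computation is a separate question.

Zhang and Yin [7] recently studied it numerically for two Kerr resonators. They found enhanced information processing capacity (IPC) [8] near a first-order and a continuous transition. They also introduced a post-training decomposition over Liouvillian modes, whose evaluation assigned little weight to the gap mode. That decomposition is an identity and does not bound its terms. It leaves open why the gap mode is weak, whether this holds in other reservoirs, and whether the enhancement persists in the thermodynamic limit, where the transitions occur.

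Other recent theory computes the capacities of a given reservoir from Lyapunov equations [9], relates the memory lifetime to the mixing of inputs [10], bounds the memory depth under noise [11], and expands temporal processing in Liouvillian response functions [12]. Our questions concern the value of specified modes to an arbitrary readout, and the capacity at a transition.

Here we answer them analytically. Theorem 1 bounds the contribution of slow modes without training, a weak-input expansion or diagonalizability. Theorems 2 and 3 give the capacity across the two transitions and identify phase coexistence as a mechanism of enhancement. Proofs are in the End Matter.

*Driven-dissipative Kerr reservoirs.—* We use the models of Ref. [7], in units of the one-photon loss rate. During step $k$, of duration $\Delta t$, the state evolves under

$$
\mathcal L_{s_k}\rho=-i[H_0+s_kX,\rho]+\mathcal D[a]\rho+\frac{\tilde\eta}{N}\mathcal D[a^2]\rho,
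$$

$$
H_0=-\Delta a^\dagger a+\frac{\tilde U}{2N}a^{\dagger2}a^2+\sqrt N\tilde F X+\frac G2(a^{\dagger2}+a^2).\tag{1}
$$

Here $X=a+a^\dagger$, $\tilde U>0$ and $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$. The linearly driven reservoir has $\tilde F>0$ and $G=\tilde\eta=0$. The quadratically driven reservoir has $\tilde F=0$ and $G,\tilde\eta>0$. The inputs are independent and uniform on $[0,1]$. The observables $X$, $P$, $a^\dagger a$, $X^2$, $P^2$ and $(XP+PX)/2$ are read at $V$ equally spaced virtual nodes per step.

The capacity $C_\alpha$ of a target $y_\alpha$ is its squared correlation with the best affine function of the features $\mathbf x$. We write $C[\mathbf x]=\sum_\alpha C_\alpha$ for any orthonormal family of centered targets that depend on $s_k,\dots,s_{k-T}$. The IPC of Ref. [7] uses *single-delay* targets, namely Legendre polynomials of one input, with $T=9$.

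*Universal bound on slow modes.—* Our first result holds beyond Eq. (1). Let $\rho_k=\Phi_{s_k}\rho_{k-1}$ for arbitrary channels $\Phi_s$ and independent, identically distributed inputs. We work in the stationary regime, where $\rho_k$ is a fixed function of the input history. The $M$ features are

$$
x_j=\operatorname{Tr}[O_j(s_k)\rho_{k-1}]+\text{noise},\tag{2}
$$

where $O_j(s)$ is an observable evolved to its virtual node. The noise has zero mean given the inputs, which includes shot noise. All variances are assumed finite.

The relevant spectrum is that of the averaged channel $\bar\Phi=\mathbb E\,\Phi_s$ on traceless operators. For weak inputs $\bar\Phi\to e^{\mathcal L_0\Delta t}$, so it reduces to the Liouvillian spectrum. Choose isolated "slow" eigenvalues $z_1,\dots,z_m$, counted with multiplicity and closed under conjugation, with spectral projector $\Pi$. With $\bar\rho=\mathbb E\rho_k$ and $\delta\rho=\rho_{k-1}-\bar\rho$, split each feature as

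$$
x^{\rm s}_j=\operatorname{Tr}[O_j(s_k)\Pi\,\delta\rho],\qquad x_j^{\rm f}=x_j-x_j^{\rm s}.\tag{3}
$$

The value of the slow modes is $\Delta C=C[\mathbf x]-C[\mathbf x^{\rm f}]$, the capacity lost when they are deleted and the readout is retrained.

Let $r\le Mm$ be the dimension of the span of the functions $s\mapsto\operatorname{Tr}[O_j(s)R]$, with $R$ in the range of $\Pi$. Let $C_{>n}[\mathbf x^{\rm f}]$ be the total capacity of $\mathbf x^{\rm f}$ for targets that depend only on $s_k$ and inputs older than $s_{k-n}$, and that are orthogonal to functions of $s_k$ alone.

**Theorem 1.** (a) *In any dimension, for every $n\ge T$,*

$$
\Delta C\le r\sum_{i=1}^m\left(1-|z_i|^{2n}\right)+C_{>n}[\mathbf x^{\rm f}].\tag{4}
$$

(b) *In finite dimension, if the remaining eigenvalues $z_\mu$ satisfy $|z_\mu|<1$, then*

$$
\Delta C\le r\sum_{i=1}^m\left(1-|z_i|^{2T}\beta_i^2\right),\qquad
\beta_i=\prod_\mu\left|\frac{z_i-z_\mu}{1-z_\mu^*z_i}\right|.\tag{5}
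$$

(c) *In case (b), take one real slow eigenvalue $z$, single-delay targets and arbitrary readout weights. Let $Y_\alpha$ be the slow part of the prediction $\hat y_\alpha$. Put $g_\alpha=\operatorname{Cov}(Y_\alpha,y_\alpha)/\sigma_{\hat y_\alpha}$, and let $r_\alpha$ be the correlation of $\hat y_\alpha$ with $y_\alpha$. The signed attribution $\mathcal C_{\rm gap}=\sum_\alpha g_\alpha r_\alpha$ obeys*

$$
\sum_\alpha g_\alpha^2\le\frac{1-z^{2T}}{\beta_1^2},\qquad
|\mathcal C_{\rm gap}|\le\frac{\sqrt{(1-z^{2T})\,C[\mathbf x]}}{\beta_1}.\tag{6}
$$

For a gap mode, write $z=e^{-\bar\Lambda\Delta t}$ and $|z_\mu|=e^{-\Gamma_\mu\Delta t}$. Equation (5) then gives

$$
\Delta C\le2r\bar\Lambda\Delta t\,(T+\Theta),\qquad \Theta=\sum_\mu\coth\frac{\Gamma_\mu\Delta t}{2},\tag{7}
$$

and $\beta_1^2\ge1-2\bar\Lambda\Delta t\,\Theta$. Closing the gap therefore removes the value of the gap mode for every task with a bounded window, provided $\bar\Lambda\Theta\to0$. No condition number of the eigenbasis appears. When $\Theta$ is large, Eq. (4) replaces it by the long-delay capacity of the fast features.

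The End Matter shows that Eq. (4) can be an equality and that some dependence on the other modes is necessary. It also gives a reservoir with $\mathcal C_{\rm gap}\simeq(\bar\Lambda\Delta t/2)^{1/2}$ in which the gap mode *halves* the capacity. A positive attribution thus need not mean that a mode is useful.

The attribution in part (c) follows Ref. [7], with two changes. We use $\bar\Phi$ because a finite drive can alter the gap. We also decompose the state at the start of a step. A single damped mode read at two nodes reveals $s_k$ whatever its decay rate, so a node-by-node attribution admits no bound that vanishes with the gap.

*Exact memory in the thermodynamic limit.—* We now ask what does enhance the capacity in Eq. (1). For $\alpha=a/\sqrt N$, the mean-field flow is $\dot\alpha=v(\alpha)-is/\sqrt N$, with

$$
v(\alpha)=(i\Delta-\tfrac12)\alpha-(i\tilde U+\tilde\eta)|\alpha|^2\alpha-iG\alpha^*-i\tilde F.\tag{8}
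$$

A phase is a stable fixed point $\alpha_i$. Its $2\times2$ Jacobian $J_i$ has two Bogoliubov eigenvalues $\lambda$, which define the poles $z=e^{\lambda\Delta t}$.

We divide the quadratic observables by $\sqrt N$, so that all features have responses of order at most one. We add independent readout noise of variance $\epsilon$. We then take $N\to\infty$ at fixed step $k$, followed by $k\to\infty$ and $\epsilon\to0$. This order describes records that are long compared with relaxation within a phase and short compared with switching between phases. We assume $V\ge5$ and that distinct $\lambda$ give distinct poles, which excludes a discrete set of $\Delta t$.

If the initial state has weight $p_i$ in phase $i$, the input-dependent part of the feature with classical symbol $o$ converges to

$$
x=\sum_ip_i\,\nabla o(\alpha_i)\cdot\xi_i(t),\qquad \dot\xi_i=J_i\xi_i+e\,s(t),\tag{9}
$$

where $e=(0,-1)$ in the coordinates $(\operatorname{Re}\alpha,\operatorname{Im}\alpha)$. The weights are frozen, so switching between phases contributes nothing. Each phase acts as a linear reservoir, and all nonlinear capacities vanish at this order.

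For a set of poles, define the real coefficients $b_l$ and the function $C_\tau$ by

$$
b(w)=\prod_{z}\frac{w-z}{1-z^*w}=\sum_{l\ge0}b_lw^l,\qquad
C_\tau=1-\sum_{l<\tau}b_l^2.\tag{10}
$$

We will show that $C_\tau$ is the capacity for $s_{k-\tau}$, and we write $C^{(T)}=\sum_{\tau=0}^TC_\tau$. That a linear reservoir has one unit of memory per controllable mode is known [13], and Eq. (10) uses a standard projection formula [14]. What must be determined is which poles the quantum reservoir makes available.

*Modal mechanisms at the two transitions.—* For the linear drive, the densities $\nu=|\alpha|^2$ of the fixed points solve

$$
q(\nu)\equiv\nu[(\Delta-\tilde U\nu)^2+\tfrac14]=\tilde F^2.
$$

In the bistable range there are two stable roots $\nu_1<\nu_2$. The exact steady state [15,16] places the transition at the drive $\tilde F_c$ where

$$
\int_{\nu_1}^{\nu_2}\ln\frac{q(\nu)}{\tilde F_c^2}\,d\nu=0.\tag{11}
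$$

Let $\tilde F_N\to\tilde F_c$ be the finite-size point of equal phase weights, defined in the End Matter.

**Theorem 2.** *Let the linearly driven reservoir have $\Delta\ge1$ and start in its zero-input steady state. Its memory function is Eq. (10), with the following poles.*

(i) *At fixed $\tilde F\ne\tilde F_c$ they are the two poles of the selected phase, and $C^{(\infty)}=3$.*

(ii) *At $\tilde F=\tilde F_N+\theta/N$, for any fixed $\theta$, they are the four poles of both phases, and $C^{(\infty)}=5$. Every $C_\tau$ is at least its value in either phase alone, and $C_1$ rises from $1-e^{-2\Delta t}$ to $1-e^{-4\Delta t}$.*

In case (ii) the weights are

$$
p_2/p_1=\exp[4\theta(\nu_2-\nu_1)/\tilde F_c].\tag{12}
$$

At a small fixed $\epsilon$, the limiting capacity is continuous in the weights and returns to its single-phase values as $\theta\to\pm\infty$. The peak therefore has width $O(1/N)$ and a height independent of $N$. In effect the mixed state runs two different reservoirs in parallel, as spatial multiplexing does with separate devices [17]. The two spectra never coincide at the transition, because Eq. (11) forbids it.

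For the quadratic drive with $\Delta\le0$, the vacuum loses stability continuously at $G_c=(\Delta^2+\frac14)^{1/2}$. Above $G_c$ there are two phases $\pm\alpha$, but parity gives them the same Jacobian, so no poles are gained.

**Theorem 3.** *Let the quadratically driven reservoir have $\Delta\le0$ and $G\neq G_c$, and start in any mixture of coherent states at its stable fixed points. Exclude the isolated values of $G$ at which $e$ is an eigenvector of $J$ or distinct $\lambda$ give equal poles; none lies near $G_c$. Then Eq. (10) holds with two poles on both sides of the transition. For every $T\ge2$,*

$$
C^{(T)}(G)>2-e^{-2T\Delta t}=\lim_{G'\to G_c}C^{(T)}(G').\tag{13}
$$

The critical point is thus the *worst* operating point among all these $G$. The soft rate is $\Gamma\simeq G_c^2-G^2$ below threshold and $\Gamma\simeq2(G^2-G_c^2)$ above it. For $T\to\infty$ at fixed $\Gamma T$, the dip has the shape

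$$
C^{(T)}\to3-e^{-2\Gamma T\Delta t}.\tag{14}
$$

The soft mode keeps its unit of memory but spreads it over delays outside the window.

*Experimental accessibility.—* Both kinds of transition have been realized in superconducting resonators [18]. The eigenvalues in Theorem 1 can be probed while the reservoir runs. For a centered function $y$ and $\tau\ge1$, independence of the inputs gives

$$
\operatorname{Cov}[x_j,y(s_{k-\tau})]=\operatorname{Tr}\big[\mathbb E[O_j(s)]\,\bar\Phi^{\tau-1}\,\mathbb E[y(s)\Phi_s]\bar\rho\big].
$$

The visible eigenvalues of $\bar\Phi$ are therefore the poles of input–output correlations.

Theorem 2 gives a parameter-free test: the one-step recall error $1-C_1$ at coexistence is the square of its single-phase value. Equation (9) also holds for prepared mixtures. Averaging runs started on the two branches therefore gives the enhancement wherever the branches have different poles, without tuning to $\tilde F_N$. Because the branches are macroscopically separated, an unsorted average needs of order $N/\epsilon$ shots.

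*Discussion.—* The weak gap contribution observed in Ref. [7] reflects a general constraint on Markovian reservoirs. The enhancement observed there divides into two cases. At a first-order transition, coexistence produces a peak that survives $N\to\infty$ with a calculable height. At a continuous transition, the leading-order memory has a dip.

Theorems 2 and 3 concern leading-order features in the stated order of limits. They do not cover records longer than the switching time, or the subleading responses that carry nonlinear capacity. They are therefore compatible with the finite-size optimum of Ref. [7] near the continuous transition, and imply that it comes from effects outside this limit, such as finite-size nonlinearity or finite resolution. For design, the results favor coexisting phases that are not related by a symmetry.

*Data availability.—* This work is analytical and uses no data or simulations.

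## End Matter

*Proof of the slow-mode bound.—* Center all features. Let $Q$ project onto the targets, and let $P_{\mathcal E}$ project onto a subspace $\mathcal E$ of random variables. The capacity of features spanning $\mathcal E$ is $\operatorname{Tr}QP_{\mathcal E}$ [8].

Let $\mathcal H$ be the space of centered square-integrable functions of the past $(\sigma_1,\sigma_2,\dots)=(s_{k-1},s_{k-2},\dots)$. Define

$$
(Bf)(\sigma_1,\sigma_2,\dots)=\mathbb E_s f(s,\sigma_1,\sigma_2,\dots).
$$

Jensen's inequality gives $\|B\|\le1$, and $B^T$ annihilates centered functions of $\sigma_1,\dots,\sigma_T$. Averaging the state recursion over the newest input gives, for any $A$,

$$
B\operatorname{Tr}[A\,\delta\rho]=\operatorname{Tr}[A\,\bar\Phi\,\delta\rho].\tag{15}
$$

For $|\zeta|<1$,

$$
\|(1-\zeta^*B)f\|^2-\|(B-\zeta)f\|^2=(1-|\zeta|^2)(\|f\|^2-\|Bf\|^2)\ge0.
$$

Hence $(B-\zeta)(1-\zeta^*B)^{-1}$ is a contraction. Such Blaschke factors have also been used to bound the mixing of quantum channels [19].

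For part (a), take $h(w)=w^n$. For part (b), take $h(w)=w^Tb_{\rm f}(w)$, with $b_{\rm f}(w)=\prod_\mu(w-z_\mu)/(1-z_\mu^*w)$. Define $H=1\otimes h(B)$ on $L^2(s_k)\otimes\mathcal H$. Set $H=0$ on the orthogonal complement, which contains the noise and the functions of $s_k$ alone. Then $H$ is a contraction that annihilates every target, so $Q\le1-H^\dagger H$.

By Eq. (15), the functions $\operatorname{Tr}[A\Pi\delta\rho]$ form a $B$-invariant space whose eigenvalues are among the $z_i$, with multiplicity. Let $\mathcal S$ be its tensor product with the $r$-dimensional space of coefficient functions of $s_k$. Then $\mathcal S$ is $H$-invariant and contains every $x_j^{\rm s}$.

Put $\mathcal F=\operatorname{span}\mathbf x^{\rm f}$ and $\mathcal E=\mathcal S+\mathcal F$, which contains $\mathbf x$. Then

$$
\begin{aligned}
\Delta C&\le\operatorname{Tr}Q(P_{\mathcal E}-P_{\mathcal F})
\le\operatorname{Tr}(1-H^\dagger H)(P_{\mathcal E}-P_{\mathcal F})\\
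&\le\dim\mathcal S-\|HP_{\mathcal S}\|_2^2+\|HP_{\mathcal F}\|_2^2,
\end{aligned}\tag{16}
$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The last step uses $\dim\mathcal E-\dim\mathcal F\le\dim\mathcal S$ and $P_{\mathcal E}\ge P_{\mathcal S}$.

In a Schur basis of $H|_{\mathcal S}$, the norm $\|HP_{\mathcal S}\|_2^2$ is at least the sum of the squared moduli of the eigenvalues. The first two terms of Eq. (16) are thus at most $r\sum_i(1-|h(z_i)|^2)$.

In case (a), $H^\dagger H$ projects onto the targets that define $C_{>n}$, so the last term is $C_{>n}[\mathbf x^{\rm f}]$. In case (b), the Cayley–Hamilton theorem gives $b_{\rm f}(\bar\Phi)(1-\Pi)\delta\rho=0$, so the last term vanishes. This proves Eqs. (4) and (5).

Equation (7) and the bound on $\beta_1$ follow from $1-\prod t_j\le\sum(1-t_j)$ for $t_j\in[0,1]$, together with

$$
1-\left|\frac{z-z_\mu}{1-z_\mu^*z}\right|^2=\frac{(1-z^2)(1-|z_\mu|^2)}{|1-z_\mu^*z|^2}\le2\bar\Lambda\Delta t\,\frac{1+|z_\mu|}{1-|z_\mu|}.
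$$

For part (c), write $Y_\alpha=a_\alpha(s_k)c$, where $c$ is the normalized slow amplitude and $Bc=zc$. (If the amplitude vanishes, there is nothing to prove.) The contraction built from $b_{\rm f}$ alone maps the centered $\hat y_\alpha$ to $b_{\rm f}(z)Y_\alpha$. Therefore $\beta_1\sigma_{Y_\alpha}\le\sigma_{\hat y_\alpha}$.

Targets at zero delay are orthogonal to both $Y_\alpha$ and $c$. For the other targets, $\operatorname{Cov}(Y_\alpha,y_\alpha)=\mathbb E[a_\alpha]\langle c,y_\alpha\rangle$ and $|\mathbb Ea_\alpha|\le\sigma_{Y_\alpha}$. Hence $|g_\alpha|\le|\langle c,y_\alpha\rangle|/\beta_1$. Finally,

$$
\sum_\alpha|\langle c,y_\alpha\rangle|^2\le\|c\|^2-\|B^Tc\|^2=1-z^{2T}.
$$

The Cauchy–Schwarz inequality and $\sum_\alpha r_\alpha^2\le C[\mathbf x]$ complete Eq. (6). ∎

*Sharpness.—* Let $u_k$ be the standardized input, take the targets $u_{k-1},\dots,u_{k-T}$, and put $\kappa=\sqrt{1-z^2}$. Consider a bit that is kept with probability $z$ and is otherwise redrawn with mean $s_k$. Its standardized population at the start of step $k$ is $c=\kappa\sum_{j\ge0}z^ju_{k-1-j}$. Reading $c$ gives $\Delta C=1-z^{2T}$, which saturates Eq. (4) at $n=T$.

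Now add a bit that is redrawn at every step, and read only $x=c+u_{k-1}$. As $z\to1$,

$$
\mathcal C_{\rm gap}=\frac{\kappa+1-z^{2T}}{2+2\kappa}\simeq\frac\kappa2,
$$

while $C[x]\to\frac12$ and $C[x^{\rm f}]=1$.

Finally, add an $L$-bit delay line, whose modes all have eigenvalue zero. Read $x=c-\kappa\sum_{j<L}z^ju_{k-1-j}+\kappa u_{k-1}$. Taking $L\to\infty$ and then $z\to1$ gives $C[x]\to1$ and $C[x^{\rm f}]\to0$. No bound that vanishes with the gap can therefore be independent of the other modes.

*Derivation of the thermodynamic limit.—* We use an Egorov-type argument [20], applied to the Husimi function. This is a probability density in $\alpha$, and $\langle\cdot\rangle$ denotes its average. Up to a constant, each feature is $\sqrt N\langle o\rangle$, where $o$ is a polynomial of degree at most two.

The operator correspondences $a\rho\to\sqrt N(\alpha+N^{-1}\partial_{\alpha^*})$ and $a^\dagger\rho\to\sqrt N\alpha^*$, with their conjugates, give the exact identity

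$$
\frac{d}{dt}\langle f\rangle=\big\langle\partial_tf+(v+es/\sqrt N)\cdot\nabla f\big\rangle+\frac1N\langle Df\rangle.\tag{17}
$$

Here $D$ has order at most four, with polynomial coefficients bounded uniformly in $N$, and it does not raise polynomial degree.

In both models the flow satisfies $\dot\nu\le-\nu/2$ above some $\nu_*$. Taking $f=\nu^j$ in Eq. (17) then bounds each moment uniformly in time and in large $N$.

Next choose a smooth convex $\psi(\nu)$ that vanishes for $\nu\le\nu_*$ and is affine with unit slope for $\nu\ge\nu_*+1$. Since $\nu\psi'\ge\psi$,

$$
\frac{d}{dt}\langle\psi\rangle\le-\tfrac12\langle\psi\rangle+O(1/N).
$$

Thus $\langle\psi\rangle=O(1/N)$ in the steady state. The same bound holds at all times for the initial states in Theorems 2 and 3.

Let $\chi$ be a smooth, compactly supported cutoff equal to one for $\nu\le\nu_*+2$. Let $\varphi^s_{t'\to t}$ be the driven classical flow, and insert $f=\chi\cdot(o\circ\varphi^s_{t'\to t})$ in Eq. (17) as a function of $t'$. The transport terms cancel except where $\nabla\chi\ne0$, and there they are bounded by a multiple of $\psi$. So is $(1-\chi)o$. For fixed $t$, uniformly in the inputs,

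$$
\langle o\rangle_t=\big\langle\chi\cdot(o\circ\varphi^s_{0\to t})\big\rangle_0+O(1/N).
$$

Subtract the same relation at $s=0$, multiply by $\sqrt N$, and expand the flow in $s/\sqrt N$. If the initial Husimi function converges weakly to $\sum_ip_i\delta_{\alpha_i}$, the result is Eq. (9), with $\xi_i(0)=0$.

The convergence is uniform in the inputs, so all covariances converge. For $\epsilon>0$ the capacities are continuous functions of these covariances. Stability of the $J_i$ gives the limit $k\to\infty$. The limit $\epsilon\to0$ then gives the orthogonal projection onto the span of the limiting features.

*Weights of the coexisting phases.—* For the linear drive, the exact solution [15] can be written as

$$
\operatorname{Tr}(\rho_{\rm ss}a^{\dagger j}a^j)=2^{-j}\sum_{l\ge j}\pi_l\frac{l!}{(l-j)!},\qquad
\frac{\pi_{l+1}}{\pi_l}=\frac{2N\tilde F^2}{(l+1)[(\Delta-\tilde Ul/2N)^2+\frac14]},
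$$

where $\pi_l$ is a probability distribution. With $\nu=l/2N$, summing logarithms gives

$$
\ln\pi_l=2N\int_0^\nu\ln\frac{\tilde F^2}{q(\nu')}\,d\nu'+\text{const}+O(\ln N)
$$

for bounded $\nu$, and the decay is faster than geometric at large $\nu$. The distribution therefore concentrates exponentially at the global maxima of the integral. Its local maxima are the stable roots of $q=\tilde F^2$. The height at $\nu_2$ minus that at $\nu_1$ increases strictly with $\tilde F$ and vanishes at Eq. (11).

Define $\tilde F_N$ by giving half the weight to each side of a fixed density between $\nu_1$ and $\nu_2$. Since $\pi_l\propto\tilde F^{2l}$, this value is unique and tends to $\tilde F_c$. A shift by $\theta/N$ reweights the distribution by a factor that tends to $e^{4\theta\nu/\tilde F_c}$. This proves Eq. (12).

By convergence of moments, every limit of the Husimi function lies on the circles $|\alpha|^2=\nu_i$, with weights $p_i$. By Eq. (17), it is invariant under the undriven flow. A trajectory on such a circle has $0=\dot\nu=-\nu-2\tilde F\operatorname{Im}\alpha$, which allows at most two points. It is therefore a fixed point, and the only one on that circle is $\alpha_i=\tilde F/(\Delta-\tilde U\nu_i+i/2)$. This supplies the initial condition for Eq. (9).

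*Proof of Theorem 2.—* Linearizing Eq. (8) gives $\operatorname{Tr}J_i=-1$ and $\det J_i=q'(\nu_i)>0$.

First, the two phases have disjoint spectra. Their traces agree, so a shared eigenvalue would force $q'(\nu_1)=q'(\nu_2)$. For a cubic, this places the third root of $q=\tilde F_c^2$ midway between $\nu_1$ and $\nu_2$. Then $\int_{\nu_1}^{\nu_2}(q-\tilde F_c^2)\,d\nu=0$. Strict concavity of the logarithm would make the integral in Eq. (11) negative, a contradiction.

Second, the input excites both modes of each phase, that is, $e$ is not an eigenvector of $J_i$. With $d=\Delta-\tilde U\nu_i$, the relevant matrix element is

$$
\frac{\partial\operatorname{Re}v}{\partial\operatorname{Im}\alpha}=-d+\frac{2\tilde U\nu_i}{4d^2+1}.
$$

If it vanished, we would have $d>0$ and $q'(\nu_i)=(d^2+\frac14)(1-4d^2)$. Stability would require $d<\frac12$, giving $\Delta=d+d(4d^2+1)/2<1$. This is excluded. Together with disjointness, this shows that the joint state $\xi$ of the occupied phases is controllable.

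Third, the features determine both $\xi$ at the start of a step and $s_k$. Within a step, the pair $(\xi,s_k)$ obeys a homogeneous linear equation of dimension at most five. By the eigenvector test for observability [21], it suffices that every eigenvector produce a nonzero output.

- An eigenvector with $\lambda\ne0$ lies in one phase, and $X$ or $P$ detects it.
- The eigenvector with $\lambda=0$ is the static response. The photon number detects it, because $\sum_ip_i\,d\nu_i/d\tilde F=\sum_i2\tilde Fp_i/q'(\nu_i)>0$.

Since distinct eigenvalues have distinct exponentials, each generator is a polynomial in its sampled propagator. Sampling therefore preserves controllability and observability. Five nodes suffice by the Cayley–Hamilton theorem.

The features thus span exactly $s_k$ and the components of $\xi$. Identify a linear filter $\sum_jf_ju_{k-1-j}$ with $\sum_jf_jw^j$ in the Hardy space $H^2$. For $m$ poles, controllability shows that $\xi$ spans

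$$
\mathcal K=\left\{\frac{p(w)}{\prod_z(1-zw)}:\deg p<m\right\}=H^2\ominus bH^2,
$$

where the last equality is standard [14]. The functions $bw^l$ form an orthonormal basis of $bH^2$, so for $\tau\ge1$

$$
C_\tau=\|P_{\mathcal K}w^{\tau-1}\|^2=1-\sum_{l<\tau}b_l^2.
$$

With $C_0=1$, this is Eq. (10), and $C^{(\infty)}=1+\dim\mathcal K=1+m$.

The space $\mathcal K$ at coexistence contains that of each phase, which gives the comparison at every delay. Finally, $b_0^2=\prod|z|^2$ equals $e^{-2\Delta t}$ for one phase and $e^{-4\Delta t}$ for two. ∎

*Proof of Theorem 3.—* Below threshold, $\nu=0$, $\operatorname{Tr}J=-1$ and $\det J=G_c^2-G^2$. Above threshold, $\nu$ is the unique positive root of $(\Delta-\tilde U\nu)^2+(\frac12+\tilde\eta\nu)^2=G^2$. Both phases then have the same $J$, with

$$
\operatorname{Tr}J=-1-4\tilde\eta\nu,\qquad
\det J=4\nu\big[(\tilde U^2+\tilde\eta^2)\nu+\tfrac12\tilde\eta-\Delta\tilde U\big]>0.
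$$

As $G\to G_c$, the eigenvalues tend to $0$ and $-1$, with the soft rates stated before Eq. (14). Also $\partial\operatorname{Re}v/\partial\operatorname{Im}\alpha\to-(\Delta+G_c)\ne0$. Hence no excluded value lies near $G_c$, and analyticity in $G$ on each side makes the excluded values isolated.

In Eq. (9) both phases share one $\xi$, which $X$ and $P$ measure directly. Its static response $-J^{-1}e$ is nonzero. The preceding argument therefore gives Eq. (10) with $m=2$.

On $\mathcal K$, the operator $B$ is the backward shift and has eigenvalues $z_1,z_2$. Let $\varsigma_1\ge\varsigma_2$ be the singular values of $B^T|_{\mathcal K}$. Since $\|B^Tf\|^2=\sum_{j\ge T}|f_j|^2$,

$$
C^{(T)}=3-\varsigma_1^2-\varsigma_2^2=2-(\varsigma_1\varsigma_2)^2+(1-\varsigma_1^2)(1-\varsigma_2^2).\tag{18}
$$

Here $\varsigma_1\varsigma_2=|z_1z_2|^T=e^{T\Delta t\operatorname{Tr}J}\le e^{-T\Delta t}$. No nonzero element of $\mathcal K$ has its first two coefficients equal to zero, so $\varsigma_1<1$ for $T\ge2$. This proves the strict inequality in Eq. (13).

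As $G\to G_c$, we have $\varsigma_1\ge|z_1|^T\to1$ and $\operatorname{Tr}J\to-1$, which gives the limit in Eq. (13).

In the same limit, the normalized eigenvectors of $B|_{\mathcal K}$ become orthogonal, since their overlap is $\sqrt{(1-z_1^2)(1-z_2^2)}/(1-z_1z_2)\to0$. At fixed $\Gamma T$, it follows that $\varsigma_1\to e^{-\Gamma T\Delta t}$ and $\varsigma_2\to0$. Equation (18) then gives Eq. (14). ∎
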